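\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\AAA}{\mathbb{A}^1}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\naif}{^{\mathrm{N}}}
\newcommand{\piN}{\pi_{\mathrm{N}}^*}

\title[The group structure on maps from the Jouanolou device]{An elementary approach to the group structure on maps from the Jouanolou device to the projective line}
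\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balch Barth, Hornslien, Quick, and Wilson proved that matrix multiplication makes the pointed naive homotopy classes of maps from the Jouanolou device to the projective line into an abelian group, compatibly with Cazanave's sum of rational functions. We give a short proof over any field, based on row reduction of $(2\times2)$-matrices and the contraction of an affine plane. It uses neither motivic homotopy theory nor resultants. Their group completion theorem then follows in a few lines from that of Cazanave. A separate argument proves their two conjectures on the comparison with the motivic group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $k$ and point the projective line at $\infty=[1:0]$. In the $\AAA$-homotopy category of Morel and Voevodsky \cite{MV99} the projective line is a suspension, so its pointed endomorphisms form a group $[\PP,\PP]^{\AAA}$. One would like to describe this group by morphisms of schemes. For pointed $k$-schemes $Y$ and $Z$, an \emph{elementary homotopy} is a morphism $Y\times\AAA\to Z$ that sends $*\times\AAA$ to the basepoint. We write $\simeq$ for the equivalence relation that elementary homotopies generate on pointed morphisms, and $[Y,Z]\naif$ for the set of classes.

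Cazanave \cite{Caz} equips $[\PP,\PP]\naif$ with a commutative monoid structure $\oplus\naif$ and proves that the natural map $\nu\colon[\PP,\PP]\naif\to[\PP,\PP]^{\AAA}$ is a group completion. To represent inverses as well, Balch Barth, Hornslien, Quick, and Wilson \cite{BHQW} replace the source by the Jouanolou device
\[
\J=\Spec R,\qquad R=k[x,y,z,w]/(x+w-1,\;xw-yz).
\]
It has the basepoint $\jj=(x-1,y,z,w)$ and the projection $\pi=[x:y]=[z:w]\colon\J\to\PP$. They define a sum on $[\J,\PP]\naif$ through the action of $\SL_2(R)$ on morphisms $\J\to\PP$. Fasel and Hornslien \cite[\S2]{FH} have since used this action to write down endomorphisms of quadrics. In this paper we give simpler proofs of the two main theorems of \cite{BHQW}.

For $n\geq0$, let $\pi_n\colon\J\to\PP$ be the composite of $\pi$ with the $n$-fold sum $\id\oplus\naif\cdots\oplus\naif\id$. For $n<0$, let $\pi_n$ be any pointed morphism of degree $n$, meaning that it pulls $\mathcal O(1)$ back to $\pi^*\mathcal O(n)$. The operation of \cite{BHQW} is obtained from one particular choice, see Remark \ref{rem:same}. Their first theorem is therefore contained in the following statement.

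\begin{theorem}\label{thm:main}
Every element of $[\J,\PP]\naif$ has the form $[M\pi_n]$ with $n\in\bbZ$, $M\in\SL_2(R)$, and $M(\jj)=1$. The rule
\begin{equation}\label{eq:sum}
[M\pi_n]\oplus[M'\pi_m]=[MM'\pi_{n+m}]
\end{equation}
is well-defined and makes $[\J,\PP]\naif$ an abelian group. Precomposition with $\pi$ is a morphism of commutative monoids
\[
\piN\colon\bigl([\PP,\PP]\naif,\oplus\naif\bigr)\to\bigl([\J,\PP]\naif,\oplus\bigr).
\]
\end{theorem}

The only earlier proof we know is the one in \cite{BHQW}. It obtains commutativity from the motivic homotopy category, through a pointed form of the affine representability theorem of Asok, Hoyois, and Wendt \cite{AHW2}. It obtains additivity of $\piN$ from resultant computations together with Cazanave's results on generators, on commutativity, and on the map $\nu$. Our proof needs none of these. From \cite{Caz} it takes only the definition of $\oplus\naif$.

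The idea is that commutativity and additivity are two cases of one fact about conjugation. The fiber $\ell=\pi^{-1}(\infty)$ is an affine line, and $\J\setminus\ell$ is an affine plane. By row reduction, a matrix $M$ can be deformed until it agrees with the identity to any given order along $\ell$ (Lemma \ref{lem:approx}). A matrix $P$ with poles along $\ell$ lives on the plane, where it can be deformed to the identity. If $M-1$ vanishes to high enough order, it cancels the poles throughout this deformation, and so $PMP^{-1}\simeq M$ (Lemma \ref{lem:conj}). For $P$ without poles this is commutativity. For the matrix that defines $\pi_n$ it gives additivity. The proof occupies Sections \ref{sec:columns}--\ref{sec:group}.

This pair of steps is modeled on Bak's localization--completion method for unstable $K_1$ \cite{Bak}. Clearing denominators by a congruence goes back to Quillen's patching argument \cite{Quillen}, and Rao and Sharma \cite{RS} also derive commutation results from null-homotopies of matrices.

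For $u,v\in k^\times$, let $g_{u,v}=[x+\frac vu w:(u-v)y]\colon\J\to\PP$, and let $\GG\subseteq[\J,\PP]\naif$ be the subgroup generated by $[\pi]$ and all $[g_{u,v}]$. In Section \ref{sec:completion} we deduce the second theorem of \cite{BHQW}. As in that paper, Cazanave's group completion theorem is an input here: it defines the map $\psi$ in the statement.

\begin{theorem}\label{thm:completion}
The map $\piN$ takes values in $\GG$, and $\piN\colon[\PP,\PP]\naif\to\GG$ is a group completion. There is exactly one isomorphism $\chi\colon\GG\to[\PP,\PP]^{\AAA}$ with $\chi\circ\piN=\nu$. Its inverse is the homomorphism $\psi$ determined by $\psi\circ\nu=\piN$.
\end{theorem}

Section \ref{sec:comparison} is a supplement on which neither theorem depends. Let $\xi\colon[\J,\PP]\naif\to[\PP,\PP]^{\AAA}$ send $[f]$ to $f\circ\pi^{-1}$. It is conjectured in \cite[\S4.2 and \S6.2]{BHQW} that $\xi$ is a group isomorphism and that $\GG$ is the whole group, and the latter is verified there for finite fields. Using affine representability, we prove both conjectures in Theorem \ref{thm:conjectures}.

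\section*{Notation}

\begin{center}
\begin{tabular}{l|l|l}
Symbol & Meaning & Introduced in\\ \hline
$\ell$, $I$ & the line $\pi^{-1}(\infty)$ and its ideal $(y,w)$ & Section \ref{subsec:fiber}\\
$X$ & the rational function $x/y=z/w$ & Section \ref{subsec:fiber}\\
$L_n$, $\lambda_n$ & the module $I^{-n}$ and its leading coefficient map & Section \ref{subsec:fiber}\\
$S$ & one of the rings $R$ and $R[T]$ & Section \ref{subsec:fiber}\\
$e$ & the column $(1,0)^t$ & Definition \ref{def:column}\\
$C$ & the matrix $\left(\begin{smallmatrix}X&-1\\1&0\end{smallmatrix}\right)$ & Lemma \ref{lem:monic}\\
$H$ & the group of homotopy classes of pointed matrices & Section \ref{sec:matrices}\\
$E_{ij}(s)$ & the elementary matrix with $(i,j)$-entry $s$ & Section \ref{sec:matrices}
\end{tabular}
\end{center}

\section{The Jouanolou device and columns of sections}\label{sec:columns}

In this section we describe morphisms $\J\to\PP$ by pairs of functions with poles along one line.

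\subsection{The fiber at infinity}\label{subsec:fiber}

The scheme $\J$ is a smooth integral surface. In its function field $K$, put $X=x/y=z/w$, so that $\pi=[X:1]$. The fiber $\ell=\pi^{-1}(\infty)$ has ideal $I=(y,w)$. We have $R/I=k[z]$, and $\jj$ is the point $z=0$ of $\ell$.

Since $I\cdot(R+RX)=(y,w,x,z)=R$, the ideal $I$ is invertible with inverse $R+RX$. For $n\in\bbZ$, let $L_n=I^{-n}\subset K$ be the module of functions with a pole of order at most $n$ along $\ell$ and no other poles. The relations $x=Xy$, $w=1-Xy$, and $z=Xw$ give
\[
\bigcup_n L_n=k[X,y],\qquad \J\setminus\ell=\Spec k[X,y]\cong\mathbb A^2 .
\]

From now on, $S$ stands for $R$ or $R[T]$, where $T$ is the homotopy parameter. In the second case $\ell$ is to be read as $\ell\times\AAA$. In both cases $\ell$ is a prime divisor in the smooth scheme $\Spec S$, and its complement is an affine space. Hence $S^\times=k^\times$, and every line bundle on $\Spec S$ is isomorphic to $L_nS$ for a unique $n$, by the excision sequence for class groups \cite[Proposition II.6.5]{Hartshorne}.

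The open set $D(x)$ contains $\ell$, and on it $I$ is generated by $y$, because $w=yz/x$. For $s\in L_nS$ we can therefore define the \emph{leading coefficient}
\[
\lambda_n(s)=(y^ns)|_\ell ,
\]
an element of $k[z]$ or $k[z,T]$. The section $s$ generates $L_nS$ at a point of $\ell$ exactly when $\lambda_n(s)$ does not vanish there. The map $\lambda_0$ is reduction modulo $I$, and
\[
\lambda_{n+m}(st)=\lambda_n(s)\lambda_m(t),\qquad \lambda_n(L_{n-1}S)=0,\qquad \lambda_1(X)=1 .
\]
We apply $\lambda_n$ to vectors and matrices entry by entry.

\subsection{Pointed and monic columns}

\begin{definition}\label{def:column}
A \emph{column of degree $n$} over $S$ is a vector $a=(A,B)^t$ whose entries generate the $S$-module $L_nS$. Put $e=(1,0)^t$. The column $a$ is \emph{pointed} if $\lambda_n(a)|_{z=0}=e$, and \emph{monic} if $\lambda_n(a)=e$. A matrix in $\SL_2(S)$ is called pointed, or monic, if its first column has this property as a column of degree $0$.
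\end{definition}

\begin{lemma}\label{lem:dictionary}
The rule $(A,B)^t\mapsto[A:B]$ identifies pointed columns over $R$ with pointed morphisms $\J\to\PP$, and pointed columns over $R[T]$ with elementary homotopies.
\end{lemma}

\begin{proof}
A morphism $\Spec S\to\PP$ is a line bundle with two generating sections, up to isomorphism \cite[Theorem II.7.1]{Hartshorne}. It is thus given by a column $a$ of some degree $n$, unique up to a factor in $S^\times=k^\times$. The basepoint condition says that $\lambda_n(a)|_{z=0}=(c,0)^t$. Here $c$ is a unit of $k$ or of $k[T]$, so $c\in k^\times$, and $a/c$ is the only pointed multiple of $a$.
\end{proof}

In particular, homotopic morphisms have the same degree. We write $[\J,\PP]\naif_n$ for the set of classes of degree $n$.

\begin{lemma}\label{lem:monic}
Let $a$ be a column of degree $n$ over $S$.
\begin{enumerate}
\item For $M\in\SL_2(S)$, the vector $Ma$ is a column of degree $n$. If $a$ is pointed, then $Ma$ is pointed if and only if $M$ is. The same holds with ``monic'' in place of ``pointed''.
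\item Let $C=\left(\begin{smallmatrix}X&-1\\1&0\end{smallmatrix}\right)$. If $a$ is monic, then $Ca$ is a monic column of degree $n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $M$ is invertible over $S$ and $\lambda_n(Ma)=\lambda_0(M)\lambda_n(a)$. In (2), the entries of $Ca=(XA-B,A)^t$ lie in $L_{n+1}S$, and $\lambda_{n+1}(Ca)=e$. So they generate $L_{n+1}S$ along $\ell$. They also generate it away from $\ell$, where $C$ is regular and invertible.
\end{proof}

\section{Matrices acting on naive homotopy classes}\label{sec:matrices}

By Lemma \ref{lem:monic}(1), the pointed matrices form a subgroup of $\SL_2(S)$, and so do the monic ones. Two pointed matrices over $R$ are \emph{homotopic}, written $M\simeq M'$, if they are joined by a chain of pointed matrices over $R[T]$, evaluated at $T=0$ and $T=1$. They are \emph{monically homotopic} if the chain can be chosen monic. Both relations respect products. The homotopy classes of pointed matrices thus form a group $H$, which acts on each set $[\J,\PP]\naif_n$.

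The elementary matrices $E_{12}(s)$ with $s\in R$ and $E_{21}(s)$ with $s\in I$ are monically homotopic to $1$, by way of $E_{ij}(Ts)$.

\subsection{The action is simply transitive}

Transitivity is proved by a different computation in \cite[\S3.2]{BHQW}. The straight-line homotopy below appears for degree $0$ in \cite[\S2]{BHQW}.

\begin{proposition}\label{prop:torsor}
Let $a$ be a pointed column of degree $n$ over $R$.
\begin{enumerate}
\item Every pointed column $b$ of degree $n$ over $S$ equals $Ma$ for a pointed $M\in\SL_2(S)$.
\item The map $H\to[\J,\PP]\naif_n$, $[M]\mapsto[Ma]$, is a bijection.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $a=(A,B)^t$ and $b=(A',B')^t$. As $L_nL_{-n}=R$, there are $U,V,U',V'\in L_{-n}S$ with $AU+BV=A'U'+B'V'=1$. The matrix
\[
M=\begin{pmatrix}A'&-V'\\B'&U'\end{pmatrix}\begin{pmatrix}U&V\\-B&A\end{pmatrix}
\]
has entries in $L_nL_{-n}S=S$, has determinant $1$, and sends $a$ to $b$. It is pointed by Lemma \ref{lem:monic}(1).

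(2) Surjectivity follows from (1). For injectivity, suppose first that $Ma=M'a$. Then $N=M^{-1}M'$ has determinant $1$ and eigenvalue $1$, so $N-1$ has trace and determinant $0$. Hence $1+T(N-1)$ lies in $\SL_2(R[T])$. It fixes $a$, so it is pointed, and we get $M\simeq M'$. Next, let $b(T)$ be an elementary homotopy from $Ma$ to $M'a$. By (1) we can write $b(T)=F(T)a$ with $F(T)$ pointed, and the first case gives $M\simeq F(0)\simeq F(1)\simeq M'$. By (1) again, this argument applies to each link of a chain of elementary homotopies.
\end{proof}

\subsection{Approximation and conjugation}

The next two lemmas are the core of the proof.

\begin{lemma}\label{lem:approx}
Let $r\geq1$. Every pointed $M\in\SL_2(R)$ is homotopic to a matrix congruent to $1$ modulo $I^r$. If $M$ is monic, it is monically homotopic to such a matrix.
\end{lemma}

\begin{proof}
View $\overline M(z)=\lambda_0(M)\in\SL_2(k[z])$ as a matrix over $R$. Then $\overline M(0)\,\overline M(Tz)^{-1}M$ is pointed and joins $M$ to a matrix congruent to $\overline M(0)$ modulo $I$. The latter is monic, since $\overline M(0)e=e$. So we may assume that $M$ is monic.

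Its first column $(A,B)^t$ then satisfies $A\equiv1$ and $B\equiv0$ modulo $I$. Thus $A$ is invertible modulo $I^r$, and there is $s\in I$ with $B+sA\equiv1-A$ modulo $I^r$. Three row operations change the first column, modulo $I^r$, as follows:
\[
\begin{pmatrix}A\\B\end{pmatrix}
\xrightarrow{\;E_{21}(s)\;}\begin{pmatrix}A\\1-A\end{pmatrix}
\xrightarrow{\;E_{12}(1)\;}\begin{pmatrix}1\\1-A\end{pmatrix}
\xrightarrow{\;E_{21}(A-1)\;}\begin{pmatrix}1\\0\end{pmatrix}.
\]
The resulting matrix has determinant $1$, so it is congruent modulo $I^r$ to $E_{12}(t)$ for some $t\in R$. We finish by multiplying with $E_{12}(-t)$. All four elementary matrices used are monically homotopic to $1$.
\end{proof}

\begin{lemma}\label{lem:conj}
For every $P\in\SL_2(k[X,y])$ there is $r\geq1$ with the following property. If $M\in\SL_2(R)$ is congruent to $1$ modulo $I^r$, then $PMP^{-1}$ is a pointed matrix over $R$, and $PMP^{-1}\simeq M$.
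\end{lemma}

\begin{proof}
Write $P(0,0)\in\SL_2(k)$ as a product of elementary matrices. Multiplying their off-diagonal entries by $T$ gives $Q_0(T)\in\SL_2(k[T])$ with $Q_0(0)=1$ and $Q_0(1)=P(0,0)$. Then
\[
Q(T)=P(TX,Ty)\,P(0,0)^{-1}Q_0(T)\in\SL_2(k[X,y,T])
\]
satisfies $Q(0)=1$ and $Q(1)=P$. Choose $d\geq0$ such that the entries of $Q$, and hence those of $Q^{-1}$, lie in $L_d[T]$. Put $r=2d+1$. If $M\equiv1$ modulo $I^r$, then
\[
QMQ^{-1}-1=Q(M-1)Q^{-1}
\]
has entries in $(L_dI^rL_d)[T]=I[T]$. So $QMQ^{-1}$ is a monic matrix in $\SL_2(R[T])$ joining $M$ to $PMP^{-1}$.
\end{proof}

\begin{corollary}\label{cor:abelian}
The group $H$ is abelian.
\end{corollary}

\begin{proof}
Let $P\in\SL_2(R)$ be pointed, and take $r$ from Lemma \ref{lem:conj}. By Lemma \ref{lem:approx}, every class in $H$ has a representative $M\equiv1$ modulo $I^r$. For this representative, $PMP^{-1}\simeq M$.
\end{proof}

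\section{The group structure and Cazanave's sum}\label{sec:group}

We now assemble the proof of Theorem \ref{thm:main}.

\subsection{Rational functions as monic columns}

We recall the definitions of \cite[\S2.1 and \S3.1]{Caz}. A pointed morphism $f\colon\PP\to\PP$ of degree $n$ is a fraction $A/B$ of coprime polynomials in $k[X]$, with $A$ monic of degree $n$ and $\deg B<n$. For $n\geq1$ there are unique $U,V\in k[X]$ of degree less than $n$ with $AU+BV=1$. For $n=0$ we have $f=1/0$, and we take $U=1$ and $V=0$. Put
\[
a_f=\begin{pmatrix}A\\B\end{pmatrix},\qquad P_f=\begin{pmatrix}A&-V\\B&U\end{pmatrix}.
\]
Cazanave's sum is defined by
\[
a_{f\oplus\naif g}=P_f\,a_g .
\]

Now regard $k[X]$ as a subring of $K$. The entries of $P_f$ lie in $L_n$. We have $\lambda_n(a_f)=e$, and $A$ and $B$ have no common zero away from $\ell$. So $a_f$ is a monic column of degree $n$, and it represents $f\circ\pi$. The identity map $X/1$ has matrix $C$, and therefore
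\[
\pi_n=C^ne\qquad\text{for } n\geq0 .
\]
In negative degrees the choice is free. One explicit possibility is $\pi_{-n}=(y^n,w^n)^t$ for $n>0$.

\subsection{Well-definedness and additivity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:torsor}(2), the map
\[
H\times\bbZ\to[\J,\PP]\naif,\qquad([M],n)\mapsto[M\pi_n],
\]
is a bijection. Formula \eqref{eq:sum}, for arbitrary pointed $M$ and $M'$, is the group law of $H\times\bbZ$. It is thus well-defined, and it is commutative by Corollary \ref{cor:abelian}. For a pointed $M$, the value $M(\jj)$ has the form $E_{12}(t)$ with $t\in k$, so $M\simeq M(\jj)^{-1}M$. Hence each class in $H$ has a representative with $M(\jj)=1$.

The map $\piN$ sends the constant morphism to the neutral element $[\pi_0]$. It remains to prove additivity. Let $f,g\colon\PP\to\PP$ be pointed of degrees $n$ and $m$. By Proposition \ref{prop:torsor}(1),
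\[
a_f=M\pi_n\qquad\text{and}\qquad a_g=M'\pi_m
\]
with $M,M'\in\SL_2(R)$. Both matrices are monic by Lemma \ref{lem:monic}(1). We have to show that $P_fa_g\simeq MM'\pi_{n+m}$.

The matrices $P_f$ and $MC^n$ have determinant $1$ and the same first column $a_f$. So $P_f=MC^nE_{12}(c)$ for some $c\in K$. Their second columns have entries in $L_n$ and differ by $c\,a_f$. Hence $cL_n\subseteq L_n$, which means $c\in R$.

Take $r$ from Lemma \ref{lem:conj} for $P=C^n$. By Lemma \ref{lem:approx}, the matrix $M'$, and with it $E_{12}(c)M'$, is monically homotopic to some $N\equiv1$ modulo $I^r$. If $F(T)$ is a monic matrix over $R[T]$, then $MC^nF(T)\pi_m$ is a monic column by Lemma \ref{lem:monic}, and so it is an elementary homotopy. This justifies the first $\simeq$ in
\begin{align*}
P_fa_g=MC^nE_{12}(c)M'\pi_m
&\simeq MC^nN\pi_m\\
&=M\,(C^nNC^{-n})\,\pi_{n+m}\\
&\simeq MN\pi_{n+m}\;\simeq\; MM'\pi_{n+m}.
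\end{align*}
The second is Lemma \ref{lem:conj}, and the third holds because $N\simeq M'$.
\end{proof}

For $f=X/u$, the factorization $P_f=MC^nE_{12}(c)$ is the matrix identity found in \cite[\S5.1]{BHQW}.

\begin{remark}\label{rem:same}
In \cite[\S4.1]{BHQW} the sum is defined by Formula \eqref{eq:sum}, using matrices with $M(\jj)=1$ and morphisms $n\pi$ of degree $n$ chosen so that $\xi[n\pi]=n[\id]$. For $n\geq0$ our $\pi_n$ is such a morphism, since $\xi\circ\piN=\nu$ and $\nu$ is additive. For $n<0$ we are free to take $\pi_n=n\pi$. With this choice the two operations coincide.
\end{remark}

\section{The subgroup $\GG$ as a group completion}\label{sec:completion}

Motivic homotopy theory enters the argument only from this point on. The morphism $\pi$ is a Zariski locally trivial $\AAA$-bundle, so it is invertible in the pointed $\AAA$-homotopy category \cite[\S3.2]{MV99}. We also use two results of Cazanave:
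\begin{enumerate}
\item[(C1)] The classes $[X/u]$ with $u\in k^\times$ generate the monoid $[\PP,\PP]\naif$ \cite[Lemma 3.13]{Caz}.
\item[(C2)] The map $\nu\colon[\PP,\PP]\naif\to[\PP,\PP]^{\AAA}$ is a group completion \cite[Theorem 3.22]{Caz}.
\end{enumerate}

\begin{lemma}\label{lem:generators}
The group $\GG$ is the subgroup of $[\J,\PP]\naif$ generated by the image of $\piN$.
\end{lemma}

\begin{proof}
Following \cite[\S5.1]{BHQW}, we complete $g_{u,v}$ to the matrix
\[
m_{u,v}=\begin{pmatrix}x+\frac vuw&\frac{u-v}{uv}z\\(u-v)y&x+\frac uvw\end{pmatrix}.
\]
It has determinant $(x+w)^2=1$ and is pointed. The relations $Xy=x$ and $Xw=z$ give $m_{u,v}\,(X,v)^t=(X,u)^t$. Since $g_{u,v}=m_{u,v}\pi_0$, Formula \eqref{eq:sum} turns this into
\[
[g_{u,v}]\oplus\piN[X/v]=\piN[X/u].
\]
As $[\pi]=\piN[X/1]$, the group $\GG$ is generated by the classes $\piN[X/u]$. The claim follows from (C1) and Theorem \ref{thm:main}.
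\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:completion}]
By (C2) and Theorem \ref{thm:main}, there is a unique homomorphism $\psi\colon[\PP,\PP]^{\AAA}\to[\J,\PP]\naif$ with $\psi\circ\nu=\piN$. Every element of its source is a difference $\nu[f]-\nu[g]$, so its image is $\GG$ by Lemma \ref{lem:generators}. If $\psi$ kills such a difference, then $f\circ\pi\simeq g\circ\pi$. Cancelling $\pi$ in the homotopy category gives $\nu[f]=\nu[g]$. Thus $\psi$ is an isomorphism onto $\GG$, and $\piN=\psi\circ\nu$ is a group completion. The inverse $\chi$ of $\psi$ satisfies $\chi\circ\piN=\nu$. This equation determines $\chi$, because the image of $\piN$ generates $\GG$.
\end{proof}

\section{Comparison with the motivic group structure}\label{sec:comparison}

We close by proving the two conjectures mentioned in the introduction. The additional input is affine representability in its unpointed form \cite[Theorem 4.2.2 and Lemma 4.2.4]{AHW2}:
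\begin{enumerate}
\item[(A)] If two morphisms from a smooth affine $k$-scheme to $\PP$ agree in the unpointed $\AAA$-homotopy category, then they are joined by a chain of \emph{free} homotopies, that is, elementary homotopies with no basepoint condition.
\end{enumerate}
The Eckmann--Hilton argument is applied in \cite[\S3.1]{BHQW} to the multiplication of $\SL_2$. We apply it to the action of $\SL_2$ on $\PP$.

\begin{lemma}\label{lem:EH}
For a pointed matrix $M$ and a pointed column $a$ over $R$, we have $\xi[Ma]=\xi[Me]+\xi[a]$.
\end{lemma}

\begin{proof}
After a homotopy we may assume $M(\jj)=1$, so that $M$ is a pointed morphism $\J\to\SL_2$. For any pointed morphism $h\colon\J\to Y$, write $\xi(h)=h\circ\pi^{-1}\in[\PP,Y]^{\AAA}$. The group $[\PP,Y]^{\AAA}$ is functorial in $Y$ and takes finite products to products. For $Y=\SL_2\times\PP$ we therefore have
\[
\xi(M,a)=\xi(M,\infty)+\xi(1,a),
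\]
as one checks on each factor. Now apply the homomorphism induced by the action $\SL_2\times\PP\to\PP$, which is a pointed morphism.
\end{proof}

\begin{lemma}\label{lem:kernel}
If $f\colon\J\to\PP$ is pointed and $\xi[f]=0$, then $f\simeq\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the set of morphisms $\gamma h$, where $\gamma\in\SL_2(k)$ and $h\colon\J\to\PP$ is pointed with $h\simeq\infty$. This set is stable under $\SL_2(k)$. If a member $\gamma h$ is pointed, then $\gamma$ fixes $\infty$, and so $\gamma h\simeq\infty$. By (A), it thus suffices to show that $F(0)\in\mathcal N$ implies $F(1)\in\mathcal N$ for every free homotopy $F(T)$.

Since $k[T]$ is a principal ideal domain, the restriction of $F$ to $\jj\times\AAA$ equals $\gamma(T)\infty$ for some $\gamma(T)\in\SL_2(k[T])$. Then $F'(T)=\gamma(T)^{-1}F(T)$ respects basepoints. The morphism $F'(0)$ is pointed and lies in $\mathcal N$, so $F'(1)\simeq F'(0)\simeq\infty$. Hence $F(1)=\gamma(1)F'(1)\in\mathcal N$.
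\end{proof}

\begin{theorem}\label{thm:conjectures}
Let the $\pi_n$ be chosen as in \cite{BHQW}, so that $\xi[\pi_n]=n[\id]$ for all $n\in\bbZ$. Then $\xi\colon[\J,\PP]\naif\to[\PP,\PP]^{\AAA}$ is a group isomorphism, $\GG=[\J,\PP]\naif$, and $\chi=\xi$.
\end{theorem}

\begin{proof}
The target of $\xi$ is abelian by (C2). Lemma \ref{lem:EH} therefore gives
\[
\xi[MM'\pi_{n+m}]=\xi[Me]+\xi[M'e]+(n+m)[\id]=\xi[M\pi_n]+\xi[M'\pi_m].
\]
So $\xi$ is a homomorphism, and it is injective by Lemma \ref{lem:kernel}. From $\xi\circ\psi\circ\nu=\xi\circ\piN=\nu$ and (C2) we get $\xi\circ\psi=\id$. Hence $\xi$ is an isomorphism with inverse $\psi$. In particular, the image $\GG$ of $\psi$ is all of $[\J,\PP]\naif$, and $\chi=\psi^{-1}=\xi$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AHW2}
A.~Asok, M.~Hoyois, and M.~Wendt, \emph{Affine representability results in $\mathbb A^1$-homotopy theory, II: Principal bundles and homogeneous spaces}, Geom. Topol. \textbf{22} (2018), 1181--1225.

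\bibitem{Bak}
A.~Bak, \emph{Nonabelian $K$-theory: the nilpotent class of $K_1$ and general stability}, $K$-Theory \textbf{4} (1991), 363--397.

\bibitem{BHQW}
V.~Balch Barth, W.~Hornslien, G.~Quick, and G.~M.~Wilson, \emph{Making the motivic group structure on the endomorphisms of the projective line explicit}, Adv. Math. (2025), arXiv:2306.00628.

\bibitem{Caz}
C.~Cazanave, \emph{Algebraic homotopy classes of rational functions}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{45} (2012), 511--534.

\bibitem{FH}
J.~Fasel and W.~Hornslien, \emph{Exotic Hopf maps, weight shifting and applications to vector bundles}, preprint (2026), arXiv:2604.12541.

\bibitem{Hartshorne}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{MV99}
F.~Morel and V.~Voevodsky, \emph{$\mathbb A^1$-homotopy theory of schemes}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{90} (1999), 45--143.

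\bibitem{Quillen}
D.~Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. \textbf{36} (1976), 167--171.

\bibitem{RS}
R.~A.~Rao and S.~Sharma, \emph{Homotopy and commutativity principle} (2017), arXiv:1703.08292.

\end{thebibliography}

\end{document}
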